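# A short proof of the implicit Lax–Oleinik formula for contact Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni, Wang and Yan proved that the viscosity solution of $\partial_tu+H(x,u,D_xu)=0$ on a closed manifold is given by an implicit Lax–Oleinik semigroup, assuming only that $H$ is continuous, convex and coercive in the momentum, and uniformly Lipschitz in $u$. We give an elementary, self-contained proof of the full theorem. It uses no minimizers of the action, no approximation of $H$, and no quoted theorem on viscosity solutions. All regularity comes from translating time inside the variational formula.

## 1. Introduction

### The theorem

Let $M$ be a closed connected Riemannian manifold of dimension $n$, with distance $d$. Let $H(x,r,p)$, defined for $(x,p)\in T^*M$ and $r\in\mathbb R$, satisfy:

- **(C)** $H$ is continuous.
- **(CON)** $H$ is convex in $p$.
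- **(CER)** $H(x,0,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
- **(LIP)** $|H(x,r,p)-H(x,r',p)|\le\lambda|r-r'|$ for a constant $\lambda>0$.

Its Lagrangian is
$$L(x,r,\xi)=\sup_{p\in T_x^*M}\{p\cdot\xi-H(x,r,p)\}\in(-\infty,+\infty].$$
Put $Q=M\times[0,\infty)$. We write $w(t)$ for $w(\cdot,t)$ and $\|\cdot\|$ for the supremum norm on $M$. All curves are absolutely continuous.

A function $u\in C(Q)$ is a viscosity *subsolution* of
$$\partial_tu+H(x,u,D_xu)=0\quad\text{in }M\times(0,\infty)\tag{1}$$
if, for every $C^1$ function $\psi$, we have $\partial_t\psi+H(x,u,D_x\psi)\le0$ at each local maximum of $u-\psi$ with $t>0$. It is a *supersolution* if the reverse inequality holds at local minima, and a *solution* if it is both.

**Theorem** (Ni–Wang–Yan [1, Theorem 1]). *For each $\varphi\in C(M)$ there is exactly one $u\in C(Q)$ such that*
$$u(x,t)=\inf_{\gamma(t)=x}\Big\{\varphi(\gamma(0))+\int_0^tL\big(\gamma(s),u(\gamma(s),s),\dot\gamma(s)\big)\,ds\Big\}\quad\text{on }Q,\tag{2}$$
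*where the infimum is over curves $\gamma:[0,t]\to M$. The maps $T_t^-\varphi:=u(t)$ form a semigroup on $C(M)$. Moreover:*

*(i) $u$ is the unique continuous viscosity solution of (1) with $u(0)=\varphi$.*

*(ii) If $\varphi$ is Lipschitz, then $u$ is Lipschitz on $M\times[0,T]$ for every $T>0$.*

### Previous proofs

For smooth, strictly convex, superlinear Hamiltonians, the implicit semigroup is due to Su, Wang and Yan [3] and to Wang, Wang and Yan [4]. Cannarsa, Cheng, Jin, Wang and Yan [5] give an approach through Herglotz' principle. Under the hypotheses above, $L$ can be infinite and discontinuous. I know of two treatments in this generality.

**Ni, Wang and Yan [1]** freeze the unknown in (2) and iterate. To control the iterates, they approximate $H$ by superlinear Hamiltonians, produce minimizers, and apply a regularity theorem for minimizers of nonautonomous problems. They then obtain uniform bounds from a comparison theorem and remove the approximation by $\Gamma$-convergence. The theorem is still quoted in this form in 2026; see [6, Section 2].

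**Ishii, Wang, Wang and Yan [2, Theorem 4.1]** prove the formula for lower semicontinuous data, with the infimum attained. They start from the equation, using an existence theorem for Lipschitz solutions and comparison for Barron–Jensen solutions. They recall the representation of Lipschitz solutions as known and pass to a monotone limit. Their extension is not claimed here.

### What is new

The contribution is the proof. Its main point is Lemma 1: dynamic programming alone controls the time increments of the frozen value function, and slow geodesics turn these into space increments. The same estimates show both that the iteration stays in $C(Q)$ and that its fixed point is Lipschitz for Lipschitz data. Thus the Lavrentiev phenomenon, singled out in [1] as a main difficulty, never has to be addressed.

| Step | In [1] | Here |
|---|---|---|
| Minimizers | Tonelli's theorem, $\Gamma$-convergence, regularity theory | Not used |
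| Continuity of iterates | Superlinear approximation, doubly indexed iteration | Lemma 1 |
| Lipschitz bound | Induction using PDE comparison | Lemma 1 and Gronwall's inequality |
| Viscosity property | Superlinear case, then limits | Checked directly, using Lemma 2 |
| Uniqueness | Quoted | Proved, using Lemma 3 |

The individual tools are classical. The fixed-point scheme is that of [3, 4]. Time translation is a familiar source of Lipschitz bounds, normally applied through a comparison principle, as in [1]. Deriving viscosity inequalities from dynamic programming is standard [8, §10.3]. Lemma 2 is a direct substitute for the known continuity of $L$ in the interior of its domain. Lemma 3 is the doubling argument of [7], in the easy case where one function is Lipschitz; compare [2, Lemma 2.3].

Beyond basic real analysis, we use only Gronwall's inequality, shortest geodesics on $M$, the density of Lipschitz functions in $C(M)$, and the existence of subgradients of finite convex functions on $\mathbb R^n$.

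## 2. The semigroup and its regularity

### Bounds on $L$

For $k\ge0$ let $C_k=\max\{|H(x,0,p)|:x\in M,\ |p|\le k\}$. The definition of $L$ and (LIP) give
$$L(x,r,\xi)\le L(x,r',\xi)+\lambda|r-r'|,\qquad L(x,r,\xi)\ge k|\xi|-C_k-\lambda|r|.\tag{3}$$

By (CER), choose $R>0$ such that $H(x,0,p)\ge H(x,0,0)+1$ whenever $|p|=R$. By convexity, $H(x,0,p)\ge H(x,0,0)+|p|/R$ for $|p|\ge R$. Hence $H(x,0,p)\ge\delta|p|-C$ for all $(x,p)$, where $\delta=1/R$ and $C=C_R+1$. This gives the standard bound
$$L(x,r,\xi)\le C+\lambda|r|\qquad\text{if }|\xi|\le\delta.\tag{4}$$

### The frozen problem

For a bounded function $\varphi:M\to\mathbb R$ and $w\in C(Q)$, define
$$A[\varphi,w](x,t)=\inf_{\gamma(t)=x}\Big\{\varphi(\gamma(0))+\int_0^tL\big(\gamma(s),w(\gamma(s),s),\dot\gamma(s)\big)\,ds\Big\}.$$
In each chart $L$ is a supremum of continuous functions, so the integrand is measurable. It is bounded below by (3). Applying (4) to constant curves, we see that $U=A[\varphi,w]$ is bounded on each $M\times[0,T]$. Also $U(0)=\varphi$.

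Comparing the two costs of each curve by (3) gives
$$\big\|A[\varphi,w](t)-A[\tilde\varphi,\tilde w](t)\big\|\le\|\varphi-\tilde\varphi\|+\lambda\int_0^t\|w(s)-\tilde w(s)\|\,ds.\tag{5}$$

Cutting curves at time $h$, and taking the infimum over the initial piece first, gives the dynamic programming identity
$$U(h+t)=A\big[U(h),\,w(h+\cdot)\big](t).\tag{6}$$
This needs no regularity of $U(h)$, because $A$ is defined for all bounded initial data. In particular, every curve $\gamma:[a,b]\to M$ with $a\ge0$ satisfies
$$U(\gamma(b),b)-U(\gamma(a),a)\le\int_a^bL\big(\gamma(s),w(\gamma(s),s),\dot\gamma(s)\big)\,ds.\tag{7}$$

**Lemma 1.** *Let $\varphi\in C(M)$, $w\in C(Q)$ and $U=A[\varphi,w]$. Fix $T>0$, let $m=\max_{M\times[0,T]}|w|$, and let $0\le t<t+h\le T$. Then:*

*(a) $\|U(h)-\varphi\|\to0$ as $h\to0$. If $\varphi$ is $k$-Lipschitz, then $\|U(h)-\varphi\|\le(C+C_k+\lambda m)h$.*

*(b) $\displaystyle\|U(t+h)-U(t)\|\le\|U(h)-\varphi\|+\lambda\int_0^t\|w(s+h)-w(s)\|\,ds$.*

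*(c) If $d(x,y)\le\delta h$, then $|U(x,t)-U(y,t)|\le\|U(t+h)-U(t)\|+(C+\lambda m)h$.*

*Consequently $U\in C(Q)$.*

*Proof.* (a) The constant curve and (4) give $U(x,h)\le\varphi(x)+(C+\lambda m)h$. If $\varphi$ is $k$-Lipschitz, then by (3) every curve with $\gamma(h)=x$ costs at least
$$\varphi(\gamma(0))+k\int_0^h|\dot\gamma|\,ds-(C_k+\lambda m)h\ \ge\ \varphi(x)-(C_k+\lambda m)h.$$
This proves the Lipschitz case. For general $\varphi$ and any Lipschitz $\tilde\varphi$, (5) now gives $\limsup_{h\to0}\|U(h)-\varphi\|\le2\|\varphi-\tilde\varphi\|$, which can be made arbitrarily small.

(b) By (6), this is (5) for the pairs $(U(h),w(h+\cdot))$ and $(\varphi,w)$.

(c) Run a shortest geodesic from $y$ to $x$ at constant speed during $[t,t+h]$. Its speed is at most $\delta$, so (7) and (4) give
$$U(x,t+h)\le U(y,t)+(C+\lambda m)h.$$
Combine this with $U(x,t)\le U(x,t+h)+\|U(t+h)-U(t)\|$, and then exchange $x$ and $y$.

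Finally, $w$ is uniformly continuous on $M\times[0,T]$. By (a) and (b), the map $t\mapsto U(t)$ is therefore uniformly continuous on $[0,T]$ in the supremum norm. By (c), each $U(t)$ with $t<T$ is continuous on $M$. As $T$ is arbitrary, $U\in C(Q)$. ∎

### The semigroup is well defined

Equation (2) says that $u=A[\varphi,u]$. Put $u_0=0$ and $u_{j+1}=A[\varphi,u_j]$. These functions are continuous by Lemma 1. Induction with (5) gives
$$\|u_{j+1}(t)-u_j(t)\|\le\frac{(\lambda t)^j}{j!}\max_{0\le s\le t}\|u_1(s)\|.$$
So $u_j$ converges locally uniformly to some $u\in C(Q)$, and $u=A[\varphi,u]$ by (5).

If $u,\tilde u\in C(Q)$ satisfy (2) with data $\varphi,\tilde\varphi$, then (5) and Gronwall's inequality give
$$\|u(t)-\tilde u(t)\|\le e^{\lambda t}\|\varphi-\tilde\varphi\|.\tag{8}$$
In particular, (2) has only one continuous solution. By (6), the function $u(h+\cdot)$ satisfies (2) with datum $u(h)$. Hence $T^-_{t+h}=T^-_tT^-_h$, and clearly $T^-_0$ is the identity.

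### Proof of (ii)

Let $\varphi$ be $k$-Lipschitz, and apply Lemma 1 with $U=w=u$. Parts (a) and (b) and Gronwall's inequality give
$$\|u(t+h)-u(t)\|\le Kh\quad\text{for }0\le t<t+h\le T,\qquad K=e^{\lambda T}(C+C_k+\lambda m).$$
Part (c), with $h=d(x,y)/\delta$, then gives
$$|u(x,t)-u(y,t)|\le\frac{K+C+\lambda m}{\delta}\,d(x,y)\quad\text{for }0\le t\le T-\frac{\operatorname{diam}M}{\delta}.$$
Since $T$ is arbitrary, (ii) follows. ∎

## 3. The fixed point solves the equation

Let $\varphi\in C(M)$ and let $u$ satisfy (2). Fix $z_0=(x_0,t_0)$ with $t_0>0$. We work in a chart around $x_0$, write $z=(x,t)$, and use Euclidean norms.

### Supersolution

Suppose that $u-\psi$ has a local minimum at $z_0$, but $\partial_t\psi+H(x,u,D_x\psi)<0$ there. Add a constant to $\psi$ so that $\psi(z_0)=u(z_0)$, and then subtract $|z-z_0|^2$ from $\psi$. On a small closed ball $B\subset M\times(0,\infty)$, with centre $z_0$ and radius $\rho$, we then have
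$$u-\psi\ge|z-z_0|^2,\qquad\partial_t\psi+H(x,u,D_x\psi)\le0.$$

Take any curve $\gamma:[0,t_0]\to M$ ending at $x_0$. Its graph starts outside $B$. Let $\sigma<t_0$ be the last time the graph meets $\partial B$. For almost every $s\in[\sigma,t_0]$,
$$\frac{d}{ds}\psi(\gamma(s),s)\le D_x\psi\cdot\dot\gamma-H(\gamma,u,D_x\psi)\le L(\gamma,u,\dot\gamma).$$
Use (2) on $[0,\sigma]$ and this inequality on $[\sigma,t_0]$. The cost of $\gamma$ is then at least
$$u(\gamma(\sigma),\sigma)+\psi(z_0)-\psi(\gamma(\sigma),\sigma)\ \ge\ u(z_0)+\rho^2.$$
Taking the infimum over $\gamma$ contradicts (2). So $u$ is a supersolution.

### Subsolution

Here we need a velocity whose cost is controlled at all nearby points. A subgradient of $H$ may fail to have this property. For example, if $H=a(x)|p|$, the speed $a(x_0)$ has infinite cost wherever $a(x)<a(x_0)$. It is enough to slow down slightly.

**Lemma 2.** *If $c<H(x_0,r_0,p_0)$, there is $\xi\in\mathbb R^n$ such that $L(x,r,\xi)\le p_0\cdot\xi-c$ for all $(x,r)$ near $(x_0,r_0)$.*

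*Proof.* The function $g=H(x_0,r_0,\cdot)$ is convex and coercive. Let $\zeta$ be a subgradient of $g$ at $p_0$. Choose $\theta\in(0,1)$ with $\theta g(p_0)+(1-\theta)\min g>c$, and put
$$\xi=\theta\zeta,\qquad G(x,r,p)=H(x,r,p)-\xi\cdot(p-p_0).$$
The subgradient inequality gives $G(x_0,r_0,p)\ge\theta g(p_0)+(1-\theta)g(p)$. So $G(x_0,r_0,\cdot)$ is coercive and everywhere greater than $c$. For some large $N$, the inequalities
$$G(x,r,p)>c\quad(|p|\le N),\qquad G(x,r,p)>G(x,r,0)\quad(|p|=N)$$
therefore hold at $(x,r)=(x_0,r_0)$. By continuity and compactness, they hold for all nearby $(x,r)$.

For $|p|>N$, convexity and the second inequality give $G(x,r,p)\ge G(x,r,Np/|p|)$. Hence $G(x,r,p)>c$ for every $p$. This says that $p\cdot\xi-H(x,r,p)<p_0\cdot\xi-c$ for every $p$. Take the supremum over $p$. ∎

Suppose that $u-\psi$ has a local maximum at $z_0$. Put $r_0=u(z_0)$ and $p_0=D_x\psi(z_0)$. Given $c<H(x_0,r_0,p_0)$, take $\xi$ from Lemma 2. Apply (7) to the segment $\gamma(s)=x_0+(s-t_0)\xi$ on $[t_0-h,t_0]$. Since $u$ is continuous, for small $h>0$ we get
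$$\psi(z_0)-\psi(x_0-h\xi,t_0-h)\le u(z_0)-u(x_0-h\xi,t_0-h)\le h\,(p_0\cdot\xi-c).$$
Dividing by $h$ and letting $h\to0$ gives $\partial_t\psi(z_0)+c\le0$. Letting $c\uparrow H(x_0,r_0,p_0)$ shows that $u$ is a subsolution.

## 4. Uniqueness

We now have locally Lipschitz solutions for a dense set of initial data. So only the easy case of comparison is needed.

**Lemma 3.** *Let $v\in C(Q)$ be a subsolution and $w\in C(Q)$ a supersolution of (1). If one of them is locally Lipschitz, then $v-w\le e^{\lambda t}\|v(0)-w(0)\|$ on $Q$.*

*Proof.* For $T>0$ let
$$\mu=\max_{M\times[0,T]}(T-t)e^{-\lambda t}(v-w).$$
It suffices to prove $\mu\le T\|v(0)-w(0)\|$, since we can then divide by $T$ and let $T\to\infty$.

Suppose this fails. Then $\mu>0$, and the maximum is attained at some $z_0=(x_0,t_0)$ with $0<t_0<T$. Put
$$b(t)=\frac{\mu e^{\lambda t}}{T-t},\qquad f=v-b.$$
Then $b'>\lambda b$, and $f\le w$ on $M\times[0,T)$ with equality at $z_0$.

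Take a closed coordinate ball $B\subset M\times(0,T)$ centred at $z_0$. One of $f,w$ is Lipschitz on $B$, say with constant $\ell$. Since $f\le w$, we have $f(z)-w(z')\le\ell|z-z'|$ on $B\times B$. For $j\ge1$, let $(z_j,z_j')$ maximize
$$f(z)-w(z')-j|z-z'|^2-|z-z_0|^2$$
over $B\times B$. The value at $(z_0,z_0)$ is $0$, so
$$j|z_j-z_j'|^2+|z_j-z_0|^2\le\ell|z_j-z_j'|.$$
Hence $j|z_j-z_j'|\le\ell$, and $z_j,z_j'\to z_0$. Along a subsequence, $2j(z_j-z_j')$ converges to some $(p,a)\in\mathbb R^n\times\mathbb R$.

For large $j$ both points are interior to $B$. Test $v$ at $z_j$ with $z\mapsto b(t)+j|z-z_j'|^2+|z-z_0|^2$, and test $w$ at $z_j'$ with $z'\mapsto-j|z_j-z'|^2$. In the limit,
$$a+b'(t_0)+H(x_0,v(z_0),p)\ \le\ 0\ \le\ a+H(x_0,w(z_0),p).$$
By (LIP), $b'(t_0)\le\lambda|v(z_0)-w(z_0)|=\lambda b(t_0)$. This contradicts $b'>\lambda b$. ∎

**Proof of (i).** By Section 3, $u$ solves (1), and $u(0)=\varphi$. Let $v\in C(Q)$ be any solution with $v(0)=\varphi$, and let $\tilde\varphi$ be Lipschitz. By (ii) and Section 3, $(x,t)\mapsto T_t^-\tilde\varphi(x)$ is a locally Lipschitz solution. Lemma 3, applied in both directions, and (8) give
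$$\|v(t)-u(t)\|\le\|v(t)-T_t^-\tilde\varphi\|+\|T_t^-\tilde\varphi-T_t^-\varphi\|\le2e^{\lambda t}\|\varphi-\tilde\varphi\|.$$
Letting $\tilde\varphi\to\varphi$ uniformly gives $v=u$. This completes the proof of the theorem. ∎

**Remark.** In [1], regularity of the value function is deduced from regularity of minimizers. For Lipschitz $\varphi$, the implication can now be reversed. Suppose that $\gamma$ attains the infimum in (2). Then (7), with $U=w=u$, is an equality on $[0,t]$, and hence on every subinterval $[a,b]$. On $M\times[0,t]$, let $|u|\le m$ and let $u$ be $\ell$-Lipschitz in each variable. Using (3) with $k=\ell+1$ gives
$$\int_a^b|\dot\gamma|\,ds\le(\ell+C_{\ell+1}+\lambda m)(b-a).$$
So every minimizer is Lipschitz.
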